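\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\nat}{\mathbb N}
\newcommand{\eps}{\varepsilon}
\newcommand{\iOp}{\mathtt i}
\newcommand{\rOp}{\mathtt r}
\newcommand{\nOp}{\mathtt n}
\newcommand{\Op}{\mathsf{Op}}
\newcommand{\In}{\mathsf{In}}
\newcommand{\Fin}{\mathsf{Fin}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fN}{\mathfrak N}
\newcommand{\fR}{\mathfrak R}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cG}{\mathcal G}
\newcommand{\RPRS}{\textsf{RPRS}}
\newcommand{\PSPACE}{\textsf{PSPACE}}
\newcommand{\EXPSPACE}{\textsf{EXPSPACE}}

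\title{Bounded Reachability in Recursive Systems\\ with Resources is PSPACE-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Resource prefix replacement systems model recursive programs whose steps increment and reset counters. Lang and L\"oding showed that one can decide whether a regular set of configurations is reachable from all members of another regular set with a common bound on the counters. We prove that this problem is \PSPACE-complete, with the number of counters as part of the input. If a bound exists, a singly exponential one suffices. The proof shows that the counters of a cost automaton can be made hierarchical by annotating the input, without adding states. It also places boundedness and domination of arbitrary B-automata in \PSPACE. Finally, we show that testing a given bound is \EXPSPACE-complete, and that bounded reachability is undecidable for ground tree rewriting with one counter.
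\end{abstract}

\section{Introduction}

Pushdown systems and prefix replacement systems are standard models of recursive programs, and many verification tasks for them come down to reachability. When a program consumes resources, reachability is not enough: the program may finish on every input but need ever larger supplies to do so. To study this, Lang and L\"oding~\cite{LL13} introduced resource prefix replacement systems, whose rules increment and reset counters. Their bounded reachability problem asks for one bound on the counters under which every initial configuration can reach a goal. Their main theorem states that the problem is decidable for regular sets of initial and goal configurations. Decidability has since been extended to two-player games~\cite{Lan14} and to safe higher-order recursion schemes~\cite{BCCP22}.

The complexity of the problem is tied to the limitedness problem for automata with counters. For distance automata, which have one counter and no resets, limitedness is decidable~\cite{Has82} and \PSPACE-complete~\cite{LP04}. Kirsten~\cite{Kir05} extended the \PSPACE{} bound to \emph{hierarchical} counters, where an operation on one counter resets all less important ones. Independent resources need independent counters, as in B-automata~\cite{Col09} and R-automata~\cite{AKY08}. The known translation of these into hierarchical automata~\cite{Col09,CL10} stores a permutation of the counters in the state. For a fixed number of counters, this translation, Kirsten's theorem and a remark on truncated counter profiles in~\cite{LL13} can be combined into a polynomial space algorithm. For $d$ counters, the number of states grows by a factor of $d!$ and the same route needs exponential space. Boja\'nczyk~\cite{Boj15} remarks in passing that limitedness is no harder without the hierarchy. He gives no polynomial reduction, and we know of none in the literature.

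We determine the complexity with no restriction on the counters. Bounded reachability is \PSPACE-complete, and the least bound is either infinite or at most singly exponential (Theorem~\ref{thm:main}). The same space bound holds for boundedness of B-automata (Theorem~\ref{thm:automata}) and for comparing the resource consumption of two systems (Theorem~\ref{thm:compare}).

The new ingredient is a way to move the permutation from the state into the input. We show that in the graph of all runs on a word, each vertex can be given a \emph{single} order of the counters, such that every path that is cheap for the resulting hierarchical counters can be replaced by a path that is really cheap. The statement is a quantitative relative of the Rabin measures of Klarlund and Kozen~\cite{KK91}. Its proof is an induction on the width of the graph, in the spirit of the rank construction of Kupferman and Vardi~\cite{KV01}. The remaining steps adapt known tools. We bound hierarchical counters with the game of Boja\'nczyk~\cite{Boj15} and the scores of Colcombet and L\"oding~\cite{CL08}. We then turn the bound into an algorithm as is done for distance automata in~\cite{LP04,BFR19}. The latter paper also moves choices into the alphabet, in order to remove alternation.

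Two natural strengthenings fail. Deciding whether a \emph{given} bound suffices is \EXPSPACE-complete, already for the bound $1$ (Theorem~\ref{thm:exact}). Moreover, Lang and L\"oding ask whether their results extend to systems with parallelism. For ground tree rewriting, from which their saturation method derives, the answer is negative (Theorem~\ref{thm:trees}).

Section~\ref{sec:model} recalls the model, and Section~\ref{sec:automata} reduces the problem to cost automata. In Section~\ref{sec:order}, we construct the orders of the counters. Section~\ref{sec:decide} uses them to prove the main theorem. Section~\ref{sec:limits} treats exact bounds and parallelism, and Section~\ref{sec:conclusion} concludes.

\section{Systems with Resources and Bounded Reachability}\label{sec:model}

Let $\Gamma$ be a set of $d\ge1$ counters. A step can increment a counter ($\iOp$), reset it to zero ($\rOp$), or leave it unchanged ($\nOp$). We write $\Op=\{\nOp,\iOp,\rOp\}^\Gamma$. The \emph{cost} of a sequence $\alpha\in\Op^*$ is the highest value that a counter takes when $\alpha$ is executed from zero. Equivalently, it is the largest number of increments of a counter $c$ in a factor of $\alpha$ that does not reset $c$. We constantly use that
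\[
 \cost(\beta)\le\cost(\alpha\beta\gamma)\qquad\text{and}\qquad
 \cost(\alpha\beta)\le\cost(\alpha)+\cost(\beta).
\]
The cost of a computation, run or path is the cost of its sequence of operations.

\begin{defi}[see \cite{LL13}]
A \emph{resource prefix replacement system} (\RPRS) $\fR=(\Sigma,\Delta,\Gamma)$ has a finite alphabet $\Sigma$ and a finite set of rules $\Delta\subseteq\Sigma^+\times\Sigma^*\times\Op$. A rule $(u,v,f)$ rewrites a configuration $uw\in\Sigma^*$ to $vw$ and executes $f$.
\end{defi}

\begin{defi}[Bounded Reachability]
For $A,B\subseteq\Sigma^*$, let $\cost_{\fR,B}(u)$ be the least cost of a rewriting sequence from $u$ to an element of $B$, or $\infty$ if there is none. The \emph{least bound} is $\sup_{u\in A}\cost_{\fR,B}(u)$. If it is finite, $B$ is \emph{boundedly reachable} from $A$.
\end{defi}

An instance of the problem consists of $\fR$ and nondeterministic finite automata (NFAs) for $A$ and $B$. Its size is the total length of this description.

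For example, consider the rules $a_{t+1}\to a_ta_t$ for $0\le t<j$, which leave the only counter unchanged, and the rule $a_0\to\eps$, which increments it. For $A=\{a_j\}$ and $B=\{\eps\}$, the least bound is $2^j$. Hence exponential bounds cannot be avoided.

\section{From Systems to Cost Automata}\label{sec:automata}

We first remove the recursion. The result is a cost automaton with few states but possibly exponentially many transitions, which we never write down.

\begin{defi}[see \cite{Col09,AKY08}]
A \emph{B-automaton} $\fA=(Q,\Sigma,E,\In,\Fin,\Gamma)$ is an NFA with transitions $E\subseteq Q\times\Sigma\times\Op\times Q$. We write $\sem\fA(w)$ for the least cost of an accepting run on $w$, or $\infty$ if there is none.
\end{defi}

The \emph{profile} of $\alpha\in\Op^*$ is the vector $f\in\Op$ with $f(c)=\rOp$ if $\alpha$ resets $c$, with $f(c)=\iOp$ if $\alpha$ increments $c$ but never resets it, and with $f(c)=\nOp$ otherwise. This is a coarse form of the counter profiles of~\cite{LL13}.

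\begin{lem}\label{lem:reduction}
Let an \RPRS{} $\fR$ and an NFA for $B$ have total size $s$, and let $\bot$ be a new letter. There are a number $h$ and a B-automaton $\fA$ with the same counters such that
\[
 \sem\fA(u\bot)\le\cost_{\fR,B}(u)\le2^h\bigl(\sem\fA(u\bot)+2\bigr)\qquad\text{for all }u\in\Sigma^*.
\]
Both $h$ and the number of states are polynomial in $s$, and the transitions of $\fA$ can be recognized in space polynomial in $s$.
\end{lem}

\begin{proof}
We build a pushdown system with control states $Q$ and rules $(p,a)\to(q,v)$, where $|v|\le2$, each labeled by a vector in $\Op$. Starting in a state $p_0$, it simulates a rule $(u,v,f)$ by popping $u$ and pushing $v$ letter by letter, and returns to $p_0$. One of these steps executes $f$. From $p_0$ it may also run the NFA for $B$ while popping the stack. If it then finds $\bot$ in an accepting state, it pops $\bot$ and enters a state $p_f$. All other steps leave the counters unchanged. This system has polynomial size, and $\cost_{\fR,B}(u)$ is the least cost of a computation from $(p_0,u\bot)$ to $(p_f,\eps)$.

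The automaton $\fA$ has the states $Q$, with $\In=\{p_0\}$ and $\Fin=\{p_f\}$. It has the transition $(p,a,f,q)$ if some computation from $(p,a)$ to $(q,\eps)$ has profile $f$.

Such a computation has a derivation tree with one node per step and at most two children per node. The subtree of a node describes a computation from some $(p',a')$ to some $(q',\eps)$. The \emph{type} of the node consists of $(p',a',q')$ and the set of pairs in $\Gamma\times\{\iOp,\rOp\}$ that are executed in its subtree. These sets decrease along a branch, so a branch has at most $h=(2d+1)|Q|^2(|\Sigma|+1)$ different types. If a type repeats on a branch, we can replace the upper subtree by the lower one without changing the type of the root. That type determines the profile. Hence every transition is witnessed by a tree with at most $h$ nodes on each branch, and thus by a computation of fewer than $2^h$ steps. A recursion of depth $h$ over types tests for such a tree in polynomial space.

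A computation from $(p_0,u\bot)$ to $(p_f,\eps)$ splits into one part for each letter of $u\bot$. The profiles of the parts form an accepting run of no greater cost. Conversely, take an accepting run of cost $k$ and replace each transition by a short witness. A factor without a reset of $c$ consists of at most two partial witnesses and some complete ones. At most $k$ of the complete ones increment $c$. So the cost is at most $2^h(k+2)$.
\end{proof}

\section{Ordering the Counters}\label{sec:order}

In this section, we show how to order the counters at each vertex of a graph of runs. We first choose the most important counter, which is the main difficulty. The whole order is then obtained by iteration.

A \emph{layered graph} is a finite directed multigraph whose vertices are partitioned into a sequence of possibly empty layers. Every edge leads from one layer to the next and carries a vector in $\Op$. The \emph{width} is the largest size of a layer. Paths may have length zero. A path is \emph{$\theta$-cheap} if its cost is at most $\theta$. A \emph{substitute} for a path is a path with the same first and last vertex. A path \emph{spans} an interval of layers if it leads from the first to the last of them.

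\subsection{Choosing One Counter}

Fix numbers $n,N\ge1$, and put $K_j=(2000nd)^jN$.

\begin{defi}
A \emph{coloring} assigns a counter to every vertex. A path is \emph{uniform} if all its vertices have the same color $c$ and none of its edges resets $c$. A path is \emph{admissible} if all its uniform subpaths are $N$-cheap.
\end{defi}

Subpaths of admissible paths are admissible. An admissible path can be very expensive, since the requirement starts afresh at every change of color. Nevertheless, we have the following.

\begin{prop}\label{prop:color}
Every layered graph of width at most $n$ has a coloring in which every admissible path has a $(2000nd)^nN$-cheap substitute.
\end{prop}

The idea is to delete a cheap path and to color the rest by induction on the width. An admissible path either avoids the deleted path or can be rerouted along it. The costs of many reroutings add up, unless there are resets between them. So we look near the deleted path for a cheap detour that resets a prescribed counter. If there is none, we color a whole neighborhood with this counter, which blocks all admissible paths. These neighborhoods must survive the later stages of the induction, so we carry them along.

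\begin{defi}
A \emph{zone} is a set $Z$ of vertices together with a color. Its \emph{hull} $H_\theta(Z)$ is the set of vertices on $\theta$-cheap paths with both ends in $Z$. A family of zones is \emph{$\theta$-safe} if
\begin{enumerate}[label=(S\arabic*),nosep]
\item the hulls $H_\theta(Z)$ of different zones are disjoint, and
\item no $\theta$-cheap path with both ends in a zone resets the color of that zone.
\end{enumerate}
A coloring \emph{respects} the family if every vertex of a zone has the color of that zone.
\end{defi}

Since $Z\subseteq H_\theta(Z)$, the zones of a safe family are disjoint. A family remains safe if we decrease $\theta$ or restrict it to an induced subgraph. Proposition~\ref{prop:color} is the case $j=n$ of the next lemma.

\begin{lem}\label{lem:zones}
Let $0\le j\le n$, let $G$ be a layered graph of width at most $j$, and let $\cZ$ be a $K_j$-safe family of at most $n-j$ zones. Then $G$ has a coloring that respects $\cZ$ and in which every admissible path has a $K_j$-cheap substitute.
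\end{lem}

\begin{proof}
We use induction on $j$. For $j=0$ there are no vertices. Let $j\ge1$. By adding isolated vertices, we may assume that no layer is empty. Put
\[
 K=K_{j-1},\qquad m=6n+3,\qquad S=54nK.
\]
Then $N\le K<S$, $\;m(3K+3)\le S$ and $31dS\le K_j$.

We divide the layers greedily into \emph{blocks}. Starting at the first layer not yet used, a block is the longest interval that is spanned by a $K$-cheap path. Thus no $K$-cheap path leads from the first layer of a block to the first layer of the next one. We group the blocks into \emph{phases} of $m$ consecutive blocks, where the last phase may have fewer. We identify a phase with the subgraph induced by its layers.

\medskip\noindent\textbf{Claim.} For every phase $F$ and every counter $c$, there is a coloring of $F$ that respects $\cZ$ such that
\begin{enumerate}[label=(\alph*),nosep]
\item every admissible path in $F$ has a $13S$-cheap substitute, and
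\item if $F$ has $m$ blocks, every admissible path spanning $F$ has a $13S$-cheap substitute that resets $c$.
\end{enumerate}

\medskip
The claim implies the lemma. Apply it to each phase, letting $c$ run cyclically through $\Gamma$. Cut an admissible path of $G$ at the edges between phases. All pieces except the first and the last span a phase with $m$ blocks, and we replace them according to (b). We replace the first and last piece according to (a). Any $d$ consecutive middle pieces now reset all counters. So a subpath that does not reset some counter meets at most $d+1$ pieces. The cost of the new path is therefore at most $13S(d+1)+d\le K_j$.

We now prove the claim. From here on, zones are restricted to $F$ and hulls are taken in $F$.

\medskip\noindent\textbf{1st case:} $F$ has fewer than $m$ blocks, or no $S$-cheap path spans $F$.

In each block, choose a $K$-cheap spanning path and delete its vertices. The remaining graph has width at most $j-1$, and we color it by induction. We color the deleted vertices in any way that respects $\cZ$.

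Consider an admissible path within one block. If it avoids the chosen path, it has a $K$-cheap substitute. Otherwise, we follow the chosen path from the first to the last common vertex, and apply the induction hypothesis to the parts strictly before and after. This substitute costs at most $3K+2$. Hence every admissible path in $F$ has a substitute of cost at most $m(3K+3)\le S$. This proves (a). If $F$ has $m$ blocks, it also shows that no admissible path spans $F$, so (b) holds.

\medskip\noindent\textbf{2nd case:} $F$ has $m$ blocks and is spanned by an $S$-cheap path $\sigma$.

Let $s_1<\dots<s_m$ be the first layers of the blocks. For $0\le g\le2n$, let $x_g$ be the vertex of $\sigma$ in layer $s_{3g+2}$. For $1\le g\le2n$, let $\Lambda_g$ be the set of vertices on $4S$-cheap paths from $x_{g-1}$ to $x_g$. Define $\Lambda_g^+$ in the same way with $9S$ in place of $4S$. Note that
\begin{equation}\label{eq:lens}
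\begin{gathered}
\text{every $K$-cheap path with both ends in $\Lambda_g$}\\
\text{is part of a $9S$-cheap path from $x_{g-1}$ to $x_g$.}
\end{gathered}
\end{equation}

\emph{Extending the zones.} We construct a $K$-safe family $\cZ'$ in $F$, by adding at most one zone to $\cZ$ or enlarging one of its zones, such that for some $g$ one of the following holds:
\begin{itemize}[nosep]
\item[($\alpha$)] $\Lambda_g$ is contained in a zone of $\cZ'$;
\item[($\beta$)] some $9S$-cheap path from $x_{g-1}$ to $x_g$ resets $c$.
\end{itemize}

Suppose first that some $\Lambda_g^+$ is disjoint from $H_K(Z)$ for all $Z\in\cZ$. If ($\beta$) holds for this $g$, let $\cZ'=\cZ$. Otherwise, add $\Lambda_g$ as a new zone of color $c$. By~\eqref{eq:lens}, this zone satisfies (S2), and $H_K(\Lambda_g)\subseteq\Lambda_g^+$ gives (S1).

Suppose now that every $\Lambda_g^+$ meets some hull $H_K(Z)$. There are $2n$ indices and at most $n-1$ zones. So there are $g_1<g<g_2$ and a zone $Z$ such that $H_K(Z)$ meets both $\Lambda_{g_1}^+$ and $\Lambda_{g_2}^+$. Every $v\in\Lambda_g$ can be reached from $Z$ as follows: go to a vertex of $\Lambda_{g_1}^+\cap H_K(Z)$, then to $x_{g_1}$, then along $\sigma$ to $x_{g-1}$, and then to $v$. This costs at most $K+9S+S+4S\le15S$. Symmetrically, using $g_2$, there is a $15S$-cheap path from $v$ to $Z$. We replace $Z$ by $Z\cup\Lambda_g$. Every $K$-cheap path with both ends in $Z\cup\Lambda_g$ is part of a $31S$-cheap path with both ends in $Z$. Since $\cZ$ is $K_j$-safe and $31S\le K_j$, the new family is $K$-safe.

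\emph{Coloring the phase.} The graph obtained by deleting the vertices of $\sigma$ has width at most $j-1$, and $\cZ'$ has at most $n-(j-1)$ zones. We color this graph by induction, respecting $\cZ'$. We color $\sigma$ in any way that respects $\cZ'$. Let $P$ be an admissible path in $F$. Every subpath of $P$ that avoids $\sigma$ has a $K$-cheap substitute. Allowing for one more edge, we obtain the following for every vertex $v$ of $P$.
\begin{itemize}[nosep]
\item[($*$)] If $P$ meets $\sigma$ at or before $v$, there is a $(K+1)$-cheap path from the last such meeting to $v$. If $P$ meets $\sigma$ at or after $v$, there is a $(K+1)$-cheap path from $v$ to the first such meeting.
\end{itemize}
If $P$ meets $\sigma$, we apply ($*$) to both ends of $P$ and follow $\sigma$ in between. In either case, $P$ has a $3S$-cheap substitute, which proves (a).

For (b), let $P$ span $F$. For $b<m$, let $P_b$ be the part of $P$ from layer $s_b$ to layer $s_{b+1}$. By the choice of the blocks, $P_b$ has no $K$-cheap substitute. Hence every $P_b$ meets $\sigma$.

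Assume ($\beta$). Since $P_1$ and $P_{m-1}$ meet $\sigma$, the first meeting of $P$ with $\sigma$ is at or before $x_0$, and the last one is at or after $x_{2n}$. Take the substitute just constructed and replace its part from $x_{g-1}$ to $x_g$ by the path given by ($\beta$). The result resets $c$ and costs at most $2(K+1)+2S+9S\le13S$.

Assume ($\alpha$). The vertices $x_{g-1}$ and $x_g$ lie in the layers $s_{3g-1}$ and $s_{3g+2}$, and both $P_{3g-1}$ and $P_{3g+1}$ meet $\sigma$. By ($*$), every vertex of $P_{3g}$ therefore lies on a path from $x_{g-1}$ to $x_g$ of cost at most $2(S+K+1)\le4S$. So $P_{3g}$ stays in $\Lambda_g$, and hence in one zone of $\cZ'$. Single edges are $K$-cheap, so by (S2) no edge of $P_{3g}$ resets the color of this zone. Thus $P_{3g}$ is uniform. As $P$ is admissible, $P_{3g}$ is $N$-cheap and therefore $K$-cheap, a contradiction. So in this situation no admissible path spans $F$, and (b) holds.
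\end{proof}

\subsection{Choosing an Order}

We now list all counters at each vertex by decreasing importance. An edge is judged by the first position of the list at which something happens.

\begin{defi}
An \emph{ordering} $\lambda$ assigns to every vertex $v$ an enumeration $\lambda_1(v),\dots,\lambda_d(v)$ of $\Gamma$. For an edge from $u$ to $v$ with vector $f$, let $j$ be least such that $\lambda_j(u)\ne\lambda_j(v)$ or $f(\lambda_j(u))\ne\nOp$. The \emph{event} of the edge is
\[
 \begin{cases}
 \eps&\text{if there is no such $j$,}\\
 I_j&\text{if $\lambda_j(u)=\lambda_j(v)$ and $f(\lambda_j(u))=\iOp$,}\\
 R_j&\text{otherwise.}
 \end{cases}
\]
A sequence of events is \emph{$j$-quiet} if it contains none of $R_1,\dots,R_j,I_1,\dots,I_{j-1}$. The \emph{nested cost} of a sequence of events, or of a path, is the largest number of events $I_j$ in a $j$-quiet factor, taken over all $j$.
\end{defi}

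The nested cost is the usual cost for hierarchical counters. For every ordering, the nested cost of a path is at most its cost. Indeed, along a $j$-quiet subpath $\lambda_j$ is one fixed counter, which is never reset and is incremented at each $I_j$. For a well-chosen ordering there is a converse.

\begin{thm}\label{thm:order}
Let $G$ be a layered graph of width at most $n$ with $d$ counters, and let $C=(2000nd)^n$. For every $N\ge1$, there is an ordering of $G$ in which every path of nested cost at most $N$ has a $(4CN)^d$-cheap substitute.
\end{thm}

\begin{proof}
We keep $C$ fixed and prove the bound $M_e=(4CN)^e$ for graphs with $e\le d$ counters, by induction on $e$. For $e=0$, all paths have cost $0$.

For $e\ge1$, let $\chi$ be the coloring that Proposition~\ref{prop:color} gives for the threshold $N'=4NM_{e-1}$. For a counter $c$, let $G_c$ consist of the vertices of color $c$ and those edges between them that leave $c$ unchanged. We view $G_c$ as a graph with the counters other than $c$, and order it by induction. The enumeration $\lambda(v)$ consists of $\chi(v)$ followed by the enumeration of $v$ in $G_{\chi(v)}$.

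Let $P$ have nested cost at most $N$. The edges with event $R_1$ are those that change the color or reset it. Removing them cuts $P$ into its maximal uniform subpaths. Such a subpath, of color $c$ say, has at most $N$ edges with event $I_1$. These cut it into at most $N+1$ paths of $G_c$, each of nested cost at most $N$ in $G_c$. We replace each of them by an $M_{e-1}$-cheap substitute in $G_c$. This creates no event $R_1$. In the resulting path, every uniform subpath therefore costs at most $(N+1)M_{e-1}+N\le N'$. So this path is admissible for $\chi$ and $N'$, and it has a substitute of cost at most $CN'=M_e$.
\end{proof}

\section{Deciding Bounded Reachability in Polynomial Space}\label{sec:decide}

Let $\fA$ be a B-automaton with $n$ states and $d$ counters, and let $\fN$ be an NFA with $|\fN|$ states. We first bound the nested costs of $\fA$ on $L(\fN)$. From this we derive the algorithm, and then we apply it to the comparison of systems.

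The runs of $\fA$ on $w=a_1\dots a_r$ form a layered graph of width $n$, with layers $Q\times\{t\}$ for $0\le t\le r$. An ordering of this graph is a sequence $\lambda=\lambda^0,\dots,\lambda^r$ of \emph{assignments}, each of which maps the states to enumerations of $\Gamma$. We call $\lambda$ an \emph{annotation} of $w$, and write $\sem\fA(w,\lambda)$ for the least nested cost of an accepting run. By the previous section, for $N\ge1$,
\begin{align}
 &\sem\fA(w,\lambda)\le\sem\fA(w)\quad\text{for all }\lambda,\label{eq:sound}\\
 &\text{if }\sem\fA(w,\lambda)\le N\text{ for all }\lambda,\text{ then }\sem\fA(w)\le(4CN)^d.\label{eq:complete}
\end{align}
For a letter $a$ and assignments $\kappa,\kappa'$, let $T(\kappa,a,\kappa')$ be the set of triples $(p,e,q)$ such that some transition $(p,a,f,q)$ has event $e$ with respect to $\kappa(p)$ and $\kappa'(q)$.

\subsection{Bounding the Nested Cost}

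This subsection follows~\cite{Boj15,CL08}. We give the argument because we need its quantitative form. For a base $b\ge2$, events act on $\nat$ by
\[
 \eps(x)=x,\qquad
 I_j(x)=b^{d-j}\bigl(\lfloor x/b^{d-j}\rfloor+1\bigr),\qquad
 R_j(x)=b^{d-j+1}\lfloor x/b^{d-j+1}\rfloor .
\]
These maps are monotone, and they send numbers $\ge b^d$ to numbers $\ge b^d$. The \emph{score} of a sequence of events is the result of applying them in turn to $0$.

\begin{lem}\label{lem:score}
If the nested cost is less than $b$, the score is less than $b^d$. If the score is less than $b^d$, so is the nested cost.
\end{lem}

\begin{proof}
Suppose the nested cost is less than $b$. By induction on the length, no carry occurs, and the $j$-th of the $d$ digits of the score counts the events $I_j$ in the longest $j$-quiet suffix. Now suppose the score is less than $b^d$. Then so are all intermediate values $x$. Along a $j$-quiet factor, $\lfloor x/b^{d-j}\rfloor$ never decreases, and it increases at each $I_j$. This gives the second statement.
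\end{proof}

For an annotated word, let $x_t(q)$ be the least score of a run from $\In$ to $q$ on the first $t$ letters. We set $x_t(q)=b^d$ if there is no run with a smaller score. By monotonicity,
\begin{equation}\label{eq:update}
 x_t(q)=\min\bigl(\{b^d\}\cup\{e(x_{t-1}(p)) : (p,e,q)\in T(\lambda^{t-1},a_t,\lambda^t)\}\bigr).
\end{equation}

The game $\cG(\fN)$ is played by Adam and Eve. A position $(z,\kappa,X)$ consists of a state of $\fN$, an assignment and a set $X\subseteq Q$. At the start, Adam picks an initial state $z$ and any $\kappa$, and $X=\In$. In each round, Adam picks a transition $(z,a,z')$ of $\fN$ and an assignment $\kappa'$. Eve then picks a subset of $T(\kappa,a,\kappa')$ whose source states lie in $X$. The next position is $(z',\kappa',X')$, where $X'$ is the set of its target states.

Adam wins as soon as $z$ is final and $X\cap\Fin=\emptyset$. Otherwise he loses if he cannot move. A \emph{thread} takes one of Eve's triples from each round, such that consecutive states match. An infinite thread is \emph{bad} if, for some $j$, its events have a $j$-quiet suffix with infinitely many $I_j$. Adam wins an infinite play if and only if it has a bad thread.

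Let $\mu=n(2d+1)$. A B\"uchi automaton with $\mu$ states recognizes the existence of a bad thread by guessing the thread, the index $j$ and the suffix. By~\cite{Pit07}, it has an equivalent deterministic parity automaton $\mathfrak D$ with at most $2\mu^\mu\mu!$ states and $2\mu$ priorities. Thus there are at most
\[
 M=|\fN|\cdot(d!)^n\cdot2^n\cdot2\mu^\mu\mu!=|\fN|\cdot2^{O(\mu\log\mu)}
\]
pairs of a position and a state of $\mathfrak D$.

\begin{lem}\label{lem:game}
The following are equivalent:
\begin{enumerate}[label=(\roman*),nosep]
\item $\sem\fA$ is bounded on $L(\fN)$;
\item Eve wins $\cG(\fN)$;
\item $\sem\fA(w,\lambda)\le nM$ for all $w\in L(\fN)$ and all annotations $\lambda$.
\end{enumerate}
\end{lem}

\begin{proof}
By~\eqref{eq:complete}, (iii) implies (i).

Assume (i), and choose a base $b$ larger than the bound. In round $t$, Eve picks all available triples $(p,e,q)$ with $e(x_{t-1}(p))=x_t(q)<b^d$. By~\eqref{eq:update}, the set $X$ then always equals $\{q: x_t(q)<b^d\}$. By~\eqref{eq:sound} and Lemma~\ref{lem:score}, it meets $\Fin$ whenever the word played is in $L(\fN)$. Every finite prefix of a thread has a score below $b^d$, so by Lemma~\ref{lem:score} no thread is bad. This proves (ii).

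Assume (ii). Finite parity games are positionally determined (see~\cite{Tho97}). So Eve has a winning strategy whose answer to a move depends only on the position and the state of $\mathfrak D$. Let Adam play an accepting run of $\fN$ on $w$ together with $\lambda$. At the end, $X$ contains a final state. Tracing it back gives a thread that describes an accepting run of $\fA$. Suppose this thread has a $j$-quiet factor with more than $nM$ events $I_j$. Then two of the rounds with these events begin with the same position, the same state of $\mathfrak D$ and the same state of the thread. If Adam repeats the moves between them forever, Eve repeats her answers, and the play has a bad thread. This contradiction proves (iii).
\end{proof}

\subsection{The Algorithm}

Scores are linearly ordered, so an algorithm needs to store only one number per state. By Lemma~\ref{lem:game}, these numbers have polynomially many bits.

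\begin{thm}\label{thm:automata}
If $\sem\fA$ is bounded on $L(\fN)$, it is bounded by $|\fN|^d\cdot2^{O(nd^2\log(2nd))}$.

Suppose that the letters and the states of $\fN$ are encoded by strings of length at most $\ell$, and that the transitions, initial states and final states of both automata can be recognized in space $\ell$. Then boundedness of $\sem\fA$ on $L(\fN)$ is decidable in space polynomial in $n$, $d$ and $\ell$.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:game} and~\eqref{eq:complete}, the number $(4CnM)^d$ is a bound. It has the stated size.

For the algorithm, choose $b>nM$ with polynomially many bits, using $|\fN|\le2^{\ell+1}$. We claim that $\sem\fA$ is bounded on $L(\fN)$ if and only if every annotated word from $L(\fN)$ has an accepting run of score less than $b^d$. The forward direction follows from Lemmas~\ref{lem:game} and~\ref{lem:score}. The converse follows from Lemma~\ref{lem:score} and~\eqref{eq:complete} with $N=b^d$.

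To certify unboundedness, we guess a word, an annotation and a run of $\fN$, one letter at a time. We store only the current state of $\fN$, the current assignment and the $n$ numbers $x_t(q)\le b^d$. We evaluate~\eqref{eq:update} by enumerating all tuples $(p,a_t,f,q)$ and testing which of them are transitions. We accept when $\fN$ is in a final state and $x_t(q)=b^d$ for all $q\in\Fin$. This takes polynomial space, and Savitch's theorem removes the nondeterminism.
\end{proof}

The main theorem now follows.

\begin{thm}\label{thm:main}
The bounded reachability problem for resource prefix replacement systems with arbitrarily many counters and regular sets $A$ and $B$ is \PSPACE-complete. Moreover, there is a polynomial $p$ such that the least bound of every instance of size $s$ is either infinite or at most $2^{p(s)}$.
\end{thm}

\begin{proof}
Let $\fA$ be the automaton of Lemma~\ref{lem:reduction}, and let $\fN$ be an NFA for $A\bot$. Then $B$ is boundedly reachable from $A$ if and only if $\sem\fA$ is bounded on $L(\fN)$. Theorem~\ref{thm:automata} applies with $n$, $d$ and $\ell$ polynomial in $s$. It gives the algorithm and, with Lemma~\ref{lem:reduction}, the bound. For a system without rules, bounded reachability is the inclusion $A\subseteq B$, which is \PSPACE-hard for NFAs.
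\end{proof}

\subsection{Comparing Two Systems}

A function $f_2$ \emph{dominates} $f_1$ on $A$ if $f_1$ is bounded on every subset of $A$ on which $f_2$ is bounded. This is the basic preorder on cost functions~\cite{Col09}. Boundedness is the case $f_2=0$.

\begin{thm}\label{thm:compare}
Let $f_1$ and $f_2$ be given by B-automata, or as functions $\cost_{\fR,B}$ with regular $B$. Deciding whether $f_2$ dominates $f_1$ on a given regular set $A$ is \PSPACE-complete.
\end{thm}

\begin{proof}
Hardness follows from NFA inclusion as above. By Lemma~\ref{lem:reduction}, we may assume that $f_1=\sem\fA$ and $f_2=\sem{\fA'}$, with transitions recognizable in polynomial space. Let $\fN$ be the product of the NFA for $A$ with $\fA'$, whose transitions keep the operations of $\fA'$. Let $\fN_k$ be the NFA that also stores the counter values of $\fA'$ and blocks when one exceeds $k$. We have to decide whether $\sem\fA$ is bounded on $L(\fN_k)$ for every $k$. By Theorem~\ref{thm:automata}, it suffices to show that one exponentially large value $k_0$ decides the matter.

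Let $\cG_\infty$ be the game $\cG(\fN)$, except that Eve also wins if Adam's transitions increment some counter infinitely often and reset it only finitely often. Then $\cG(\fN_k)$ is the restriction of $\cG_\infty$ to those moves of Adam that keep his counters at most $k$. If Eve wins $\cG_\infty$, she wins every $\cG(\fN_k)$, and domination holds by Lemma~\ref{lem:game}.

Otherwise Adam wins $\cG_\infty$. In the product with $\mathfrak D$, the winner of an infinite play depends only on which priorities, increments and resets occur infinitely often, and there are polynomially many of these. By the latest appearance record construction (see~\cite{Tho97}), Adam has a winning strategy with exponentially many memory states. Let $k_0$ be the resulting exponential bound on the number of triples of a position, a state of $\mathfrak D$ and a memory state. Under this strategy his counters never exceed $k_0$. Otherwise two increments of a counter, with no reset of it in between, would start from the same triple, and Eve would win by repeating that part of the play. So Adam wins $\cG(\fN_{k_0})$, and $\sem\fA$ is unbounded on $L(\fN_{k_0})$ by Lemma~\ref{lem:game}.
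\end{proof}

\section{Exact Bounds and Parallelism}\label{sec:limits}

We now show that Theorem~\ref{thm:main} extends neither to the exact value of the bound nor to ground tree rewriting.

\subsection{The Least Bound}

Our algorithm uses that costs may be approximated. Under an exact threshold, counters can store bits, and the problem becomes exponentially harder.

\begin{thm}\label{thm:exact}
Given an instance of bounded reachability and a number $k$ in binary, deciding whether the least bound is at most $k$ is \EXPSPACE-complete. Hardness holds for $k=1$ and systems without resets whose least bound is at most $2$. The least bound can be computed in exponential space.
\end{thm}

\begin{proof}
For the upper bound, store the counter values up to $k$ in the control state of the pushdown system from Lemma~\ref{lem:reduction}. This gives an ordinary pushdown system of exponential size. Its triples $(p,a,q)$ with a computation from $(p,a)$ to $(q,\eps)$ are computable in exponential time. They form an NFA for the words $u\bot$ with $\cost_{\fR,B}(u)\le k$, and we test in exponential space whether it accepts all of $A\bot$. By Theorem~\ref{thm:main}, only exponentially many values of $k$ have to be tried to find the least bound.

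For hardness, we use the following \EXPSPACE-complete problem~\cite{EB97}. We are given tiles with horizontal and vertical constraints, a first tile, a last tile and a number $m$ in unary. We ask for a correct tiling of a rectangle with $2^m$ columns and any number of rows.

Write a tiling row by row, with separators between the rows, and precede each tile by its $m$-bit column number. An NFA of polynomial size detects a wrong format, a wrong bit in the numbering, a wrong first or last tile, or a horizontal error. We give these runs cost $0$. For vertical errors, we use counters $(j,0)$ and $(j,1)$ for $1\le j\le m$. The automaton guesses two cells in consecutive rows whose tiles violate the vertical constraint. It increments $(j,\beta)$ if bit $j$ of the first cell is $\beta$, and $(j,1-\beta)$ if bit $j$ of the second cell is $\beta$. This run costs $1$ if the column numbers agree, and $2$ otherwise. A further branch accepts every word of length at least two at cost $2$. So all words have cost at most $2$, and all have cost at most $1$ if and only if there is no tiling.

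We may assume that this automaton has a single initial state $q_0$. Turn each transition $(p,a,f,q)$ into a rule $(pa,q,f)$, and take $A=q_0\Sigma^*$ and $B=\Fin$.
\end{proof}

\subsection{Ground Tree Rewriting}

In a \emph{resource ground tree rewriting system}, configurations are finite ranked trees. A rule $(t,t',f)$ replaces one subtree equal to $t$ by $t'$ and executes $f$. Different branches thus evolve in parallel, and prefix replacement corresponds to unary trees. Without counters, the trees that can reach a regular set effectively form a regular set~\cite{Loe06}, so reachability is decidable.

With counters, resets in one branch can be interleaved with increments in another, and the cost becomes a ratio. We use this to simulate counter machines. The automaton that picks one test is a familiar device for min-plus automata~\cite{ABK22}, and the use of asymptotic comparisons recalls~\cite{BPT16}.

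\begin{thm}\label{thm:trees}
Bounded reachability is undecidable for resource ground tree rewriting systems and regular tree languages $A$ and $B$. This holds for one counter and rules that only relabel leaves.
\end{thm}

\begin{proof}
Consider a Minsky machine with two registers $z_1,z_2$, initially zero. A step increments a register, decrements a nonzero register, or checks that a register is zero. A \emph{control path} is a sequence of steps that leads from the initial to the halting state. It is undecidable whether some control path is executable.

\emph{From computations to inequalities.} For a control path with $T$ steps, introduce positive integer unknowns $y^-,y^+,l_1,h_1,l_2,h_2$ for each time $0\le t\le T$. At time $0$, we require $l_j<y^-<y^+<h_j$. For each step, with bars denoting the next time, we require $\bar y^-<y^-$ and $y^+<\bar y^+$, and for each register $z_j$:
\[
\begin{array}{ll}
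\text{untouched:}&\bar l_j<l_j,\quad h_j<\bar h_j;\\
\text{checked to be zero:}&\bar l_j<l_j,\quad h_j<\bar h_j,\quad h_j<y^-y^-;\\
\text{incremented:}&\bar l_j<l_jy^-,\quad h_jy^+<\bar h_j;\\
\text{decremented:}&\bar l_jy^+<l_j,\quad h_j<\bar h_jy^-,\quad y^+<l_j.
\end{array}
\]
Given a solution, let $y\ge2$ be the value of $y^-$ at time $0$. By induction, $y^-\le y\le y^+$ and $l_j\le y^{z_j+1}\le h_j$ at all times. So $h_j<y^-y^-$ forces $z_j=0$, and $y^+<l_j$ forces $z_j\ge1$. Hence the path is executable.

Conversely, let the path be executable. Put $\eta_t=3^{t-T}/10$, and at time $t$ take
\[
 y^\pm=Y^{1\pm\eta_t},\qquad l_j=Y^{z_j+1-2\eta_t},\qquad h_j=Y^{z_j+1+2\eta_t}.
\]
All exponents are positive rationals, and comparing them verifies each inequality. For a suitable large $Y$, the unknowns are therefore arbitrarily large integers, and all inequalities hold by an arbitrarily large factor.

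\emph{From inequalities to tests.} Let $L$ be the regular language of words that list the steps of a control path, with the unknowns in unary between them. For each inequality with a product, the word also contains a \emph{gadget} at the corresponding step. It consists of $\nu\ge1$ nonempty segments of total length $\tau$, each followed by a separator. For $k\ge1$, write $x\gg x'$ if $x>k(x'+1)$. Each inequality gives rise to \emph{tests}:
\[
\begin{array}{ll}
x<x':&x'\gg x;\\
x<x'x'':&\tau\gg x,\quad x'\gg\nu,\quad x''\gg\text{the length of each segment};\\
x'x''<x:&x\gg\tau,\quad\nu\gg x',\quad\text{the length of each segment}\gg x''.
\end{array}
\]
If a word passes all tests for $k=1$, the inequalities hold, and the machine halts. If the machine halts, then for every $k$ some word passes all tests. To see this, take a solution as above. In the second line, use $\lfloor x'/(3k)\rfloor$ segments of length $\lfloor x''/(3k)\rfloor$. In the third line, use $3kx'$ segments of length $3kx''$.

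Each test compares the sizes of two disjoint sets of positions. There is an NFA whose accepting runs on a word of $L$ correspond to the tests. It guesses the step, the test and, where needed, the segment. Its transitions mark the positions on the left side of $\gg$ with $\iOp$, those on the right side with $\rOp$, and all others with $\nOp$.

\emph{From tests to trees.} Represent a word by the comb whose leaves spell it, and let $A$ consist of the combs of the words in $L$. For each transition of the NFA that reads a letter $a$, a rule relabels a leaf $a$ by that transition and executes its mark. Let $B$ consist of the combs that spell an accepting run. To reach $B$, each leaf is rewritten exactly once, and the order is free. A run with $I$ increments and $R$ resets can thus be produced at cost at most $k$ if and only if $I\le k(R+1)$. So a comb has cost greater than $k$ if and only if its word passes all tests for $k$. Hence $B$ is boundedly reachable from $A$ if and only if the machine does not halt.
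\end{proof}

\section{Conclusion}\label{sec:conclusion}

We showed that bounded reachability for resource prefix replacement systems is \PSPACE-complete for any number of resources, and that the least bound, when finite, is at most singly exponential. The key step was to order the counters by an annotation of the input, which avoids the factorial growth of the state space. The same method decides boundedness and domination of B-automata in polynomial space. We also saw that exact bounds require exponential space, and that the parallelism of ground tree rewriting makes the problem undecidable.

Some questions remain. We did not determine the optimal degree of the polynomial in the exponent of the bound. Our ordering theorem concerns words and relies on the bounded width of the graph of runs, and it would be interesting to find an analogue for trees. Finally, the undecidability proof interleaves unboundedly many branches, which leaves room for positive results on more restricted forms of parallelism.

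\end{document}
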